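\documentclass{amsart}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathcal H}
\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\newcommand{\dd}{\mathrm d}
\newcommand{\ST}{\mathrm{ST}}
\newcommand{\BT}{\mathrm{BT}}
\newcommand{\Rel}{\mathrm{Rel}_2}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\depth}{depth}

\begin{document}

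\title{Solomon--Terao Algebras: Upper Degrees, Formality, and Socle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\A$ be a central arrangement in $\C^\ell$ and let $\eta$ be an
$\A$-nondegenerate form of degree $d\ge2$. Cai, Chen, Zeng, and Zhang showed that
the Solomon--Terao algebra ends in degree $\tau=|\A|+\ell(d-2)$ with a
one-dimensional component. We determine its $2d-2$ highest components, together
with the defect of Poincar\'e duality in these degrees. For $p\ge1$, we prove that
the $p$-th homology of the Solomon--Terao complex vanishes above degree
$\tau-(p+1)(d-1)$, and that in this degree it is the Brandt--Terao obstruction to
$(p+2)$-formality. We also present every component of the algebra in terms of
localizations of bounded rank. The bounds are sharp, and tameness is not assumed.
As an application, the Gorenstein property of the algebra depends on neither $d$
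nor $\eta$, and for graphic arrangements it is equivalent to freeness.
\end{abstract}

\maketitle

\section{Introduction}

Solomon and Terao attached a complex of logarithmic multiderivations to a
hyperplane arrangement in order to express its characteristic polynomial through
Hilbert series \cite{ST}. The zeroth homology of this complex is the
Solomon--Terao algebra of Abe, Maeno, Murai, and Numata \cite{AMMN}. For a free
arrangement the algebra is a complete intersection, so it satisfies Poincar\'e
duality, and the remaining homology is zero \cite[Theorem~1.10 and
Proposition~2.12]{AMMN}. Both properties can fail in general. This paper measures
the two failures from the highest degree downwards, and relates them to the linear
relations among the equations of the hyperplanes.

We fix a central arrangement $\A$ of $n$ hyperplanes in $\C^\ell$, an integer
$d\ge2$, and $\eta\in U_d(\A)$, and we put $\tau:=n+\ell(d-2)$. The notation is
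explained in Section~\ref{sec:pre}. It was conjectured in
\cite[Conjecture~5.12]{AMMN} that $\ST(\A,\eta)$ ends in degree $\tau$ with a
one-dimensional component. Abe proved this for essential tame arrangements, and
for irreducible tame arrangements he computed the dimensions of the $d$ highest
components \cite[Theorems~1.7 and~1.9, Section~3]{Abe}. Cai, Chen, Zeng, and Zhang
then proved the conjecture in general, with $Q(\A)$ times the Hessian of $\eta$ as
a generator \cite[Theorem~1.1]{CCZZ}.

Our first theorem continues their result below the top degree. It involves the
modules
\[
  E^q(\A):=\Ext^q_S(\Omega^1(\A),S),
\]
which do not depend on $d$ or $\eta$. We show in Section~\ref{sec:lc} that
$E^q(\A)$ vanishes in negative degrees, and that $E^q(\A)_0$ is dual to the $q$-th
homology $\BT_q(\A)$ of the complex of relation spaces of Brandt and Terao
\cite{BT,Toh}. For instance, $\BT_1(\A)$ is the space of linear relations among
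the defining forms, modulo the span $\Rel(\A)$ of the relations with three terms.
The arrangement is called \emph{formal} if $\BT_1(\A)=0$.

\begin{theorem}\label{thm:1}
The space $\ST(\A,\eta)_\tau$ is one-dimensional. For every integer $i<2(d-1)$,
multiplication gives an exact sequence
\[
  0\to\ST(\A,\eta)_i\to
  \Hom_\C\bigl(\ST(\A,\eta)_{\tau-i},\ST(\A,\eta)_\tau\bigr)
  \to E^1(\A)_{i-d+1}\to0,
\]
and
\[
  \dim\ST(\A,\eta)_{\tau-i}
  =\dim S_i-\dim D^1(\A)_{i-d+1}+\dim E^1(\A)_{i-d+1}.
\]
\end{theorem}

The cases $i\le0$ are the degree and dimension assertions of
\cite[Theorem~1.1]{CCZZ}. Poincar\'e duality always holds for $i\le d-2$, and it
holds for $i=d-1$ exactly when $\A$ is formal. For $d=2$ we obtain
\[
  \ST(\A,\eta)_{n-1}\cong\C^{\A}/\Rel(\A),
\]
with explicit generators (Corollary~\ref{cor:quadratic}). For every $d$, the
sequence can fail at $i=2(d-1)$ (Remark~\ref{rem:range}).

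By \cite[Theorem~1.3]{CCZZ}, the complex has homology in some positive degree
precisely when $\A$ is not tame. Our second theorem is the top degree theorem for
this homology.

\begin{theorem}\label{thm:2}
Let $p\ge1$ and $\tau_p:=\tau-(p+1)(d-1)$. Then $H_p(D^*(\A),\eta)$ vanishes in
all degrees above $\tau_p$, and
\[
  H_p(D^*(\A),\eta)_{\tau_p}\cong\BT_{p+1}(\A).
\]
More generally, $H_p(D^*(\A),\eta)_{\tau_p-j}$ is dual to $E^{p+1}(\A)_j$ for
$0\le j\le d-2$. For every $p$ and $d$, the degree $\tau_p$ is attained by a
graphic arrangement.
\end{theorem}

For the arrangement of a graph, $\BT_{p+1}$ is the $(p+1)$-st homology of the
clique complex, so this component has a topological meaning.

Our third theorem applies to all graded components of the algebra. For a flat $X$,
let $\A_X$ be the localization, $Q_X:=Q(\A_X)$, and $\tau(X):=|\A_X|+\ell(d-2)$.
If $X\subseteq Y$, multiplication by $Q_X/Q_Y$ maps $\ST(\A_Y,\eta)$ to
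$\ST(\A_X,\eta)$. We form the colimit along these maps.

\begin{theorem}\label{thm:3}
Let $j\ge0$ and $k\in\mathbb Z$. The map
\[
  \varinjlim_{\codim X\le j}\ST(\A_X,\eta)_{\tau(X)-k}
  \longrightarrow\ST(\A,\eta)_{\tau-k}
\]
given by multiplication by $Q(\A)/Q_X$ is surjective for $k<(j+1)(d-1)$ and
bijective for $k<j(d-1)$.
\end{theorem}

Thus the component of degree $\tau-k$ has generators coming from flats of
codimension at most $k/(d-1)$, and relations coming from flats of codimension at
most $k/(d-1)+1$. The case $j=k=0$ recovers the generator found in \cite{CCZZ},
since the Hessian spans the top component of the Jacobian algebra of $\eta$. Both
ranges are optimal for every $j\ge1$ (Remark~\ref{rem:colim}).

The algebra is Gorenstein exactly when its top component is the whole socle. Our
last theorem shows that this is a property of the arrangement alone.

\begin{theorem}\label{thm:4}
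Suppose that $\ST(\A,\eta)$ is Gorenstein for one $d\ge2$ and one
$\eta\in U_d(\A)$. Then it is Gorenstein for all such $d$ and $\eta$, and the same
holds for every localization $\A_X$. Moreover, $E^1(\A)=0$ and every $\A_X$ is
formal. If $\A$ is graphic, then $\ST(\A,\eta)$ is Gorenstein if and only if $\A$
is free.
\end{theorem}

We do not know whether the last assertion holds for all arrangements; see
Remark~\ref{rem:open}.

The proofs rest on a degree bound for the local cohomology of $\Omega^p(\A)$,
which replaces the regularity bound \cite[Theorem~1.10]{Abe} used in \cite{CCZZ}.
We derive it from a filtration by flats. This filtration is a logarithmic version
of the one of Brion and Vergne for rational functions \cite{BV}, and we analyze it
by the localization method of Brandt and Terao \cite{BT} and DiPasquale
\cite{DiP}. For Theorems~\ref{thm:1} and~\ref{thm:2}, we dualize the
Solomon--Terao complex and show that only two of its terms contribute in low
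degrees. This is a dual form of the spectral sequence argument of
\cite[Section~3]{CCZZ}; compare also \cite{DS}. Theorem~\ref{thm:3} comes from the
same duality, applied to the quotients of the filtration. For Theorem~\ref{thm:4},
we use Theorem~\ref{thm:2} to lift the top degree functional to the logarithmic
characteristic variety. A link between formality and syzygies of extremal degree
was found for line arrangements by DiPasquale, Sidman, and Traves \cite{DST}, and
the local cohomology of $\Omega^1(\A)$ for graphic arrangements was computed by
Abe and Murai \cite{AM}.

\section{Preliminaries}\label{sec:pre}

\subsection{Flats and relation spaces}

Let $V=\C^\ell$ with $\ell\ge1$, let $S=\C[x_1,\dots,x_\ell]$, and let
$\m=(x_1,\dots,x_\ell)$. For $H\in\A$ choose $\alpha_H\in V^*$ with kernel $H$,
and set $Q=Q(\A):=\prod_H\alpha_H$. A \emph{flat} is an intersection of members of
$\A$, the space $V$ included. We write $L_k$ for the set of flats of codimension
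$k$, and $Y\le X$ for $Y\supseteq X$. The \emph{localization} at a flat $X$ is
$\A_X:=\{H\in\A\mid H\supseteq X\}$, regarded as an arrangement in $V$. The prime
ideal of $X$ is denoted by $I_X$.

\begin{definition}[\cite{BT,Toh}]\label{def:BT}
The \emph{Brandt--Terao complex} $(R_\bullet,\delta)$ has terms
$R_k=\bigoplus_{X\in L_k}R_X$. Here $R_V:=V^*$ and $R_H:=\C\alpha_H\subseteq R_V$.
For $X\in L_k$ with $k\ge2$,
\[
  R_X:=\ker\Bigl(\delta\colon\bigoplus_{Y\in L_{k-1},\ Y<X}R_Y\to R_{k-2}\Bigr).
\]
The map $\delta\colon R_k\to R_{k-1}$ is the sum of the inclusions
$R_X\subseteq R_{k-1}$. We put $\BT_k(\A):=H_k(R_\bullet)$, and call $\A$
\emph{$k$-formal} if $\BT_1(\A)=\dots=\BT_{k-1}(\A)=0$.
\end{definition}

Under the identification $R_1=\C^\A$, the image of $R_2$ is $\Rel(\A)$. If $r$ is
the rank of $\A$, it follows that
\begin{equation}\label{eq:BT1}
  \dim\BT_1(\A)=n-r-\dim\Rel(\A).
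\end{equation}

A simple graph $G$ on $\{1,\dots,\ell\}$ defines the \emph{graphic arrangement}
$\A_G$, consisting of the hyperplanes $x_a=x_b$ for the edges $ab$. Let
$\Delta(G)$ be its clique complex. The next lemma is due to Toh\v{a}neanu
\cite{Toh}, and we recall the argument.

\begin{lemma}\label{lem:graphic}
We have $\BT_k(\A_G)\cong H_k(\Delta(G);\C)$ for all $k$.
\end{lemma}

\begin{proof}
We identify $R_k$ with the simplicial $k$-chains, a $k$-simplex corresponding to
the flat cut out by its edges. This is clear for $k\le1$. Let $X\in L_k$ with
$k\ge2$, and let $G_X$ be the subgraph with edge set $\A_X$. By induction, $R_X$
is the space of $(k-1)$-cycles of $\Delta(G_X)$. A component of $G_X$ that carries
a nonzero cycle has at least $k+1$ vertices. Since $\codim X=k$, it has exactly
$k+1$ vertices and contains all edges of $G_X$. The cycle is then a multiple of
the boundary of the simplex on these vertices, and they form a clique.
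\end{proof}

\subsection{Logarithmic forms and the Solomon--Terao complex}

All modules are graded, with $\deg x_i=1$ and
$\deg\partial_{x_i}=\deg\dd x_i=0$. Shifts are given by $M(a)_u=M_{a+u}$. Let
$\Omega^p_V$ be the module of polynomial $p$-forms, and define
\begin{align*}
  D^p(\A)&:=\bigl\{\theta\in{\textstyle\bigwedge^p}\operatorname{Der}S\mid
     \theta(\alpha_H,f_2,\dots,f_p)\in\alpha_HS
     \text{ for all }H\in\A,\ f_i\in S\bigr\},\\
  \Omega^p(\A)&:=\bigl\{\omega\in Q^{-1}\Omega_V^p\mid
     Q\,\dd\alpha_H\wedge\omega\in\alpha_H\Omega_V^{p+1}
     \text{ for all }H\in\A\bigr\},
\end{align*}
with $D^0(\A)=\Omega^0(\A)=S$. These modules are reflexive, and $D^p(\A)$ is the
dual of $\Omega^p(\A)$ \cite[Proposition~3.2]{MS}. The arrangement is \emph{free}
if $D^1(\A)$ is free, and \emph{tame} if $\operatorname{pd}_S\Omega^p(\A)\le p$
for all $p$.

The following three properties are standard consequences of the definition; see
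\cite[Chapter~4]{OT}. First, $\Omega^p(\B)\subseteq\Omega^p(\A)$ for
$\B\subseteq\A$. Second, for every prime $\p\subset S$,
\begin{equation}\label{eq:local}
  \Omega^p(\A)_\p=\Omega^p\bigl(\{H\in\A\mid\alpha_H\in\p\}\bigr)_\p.
\end{equation}
Third, suppose that $X=\{x_1=\dots=x_k=0\}$ is a flat. Let $\Omega^a_X$ denote the
polynomial $a$-forms in $x_{k+1},\dots,x_\ell$. Every $\B\subseteq\A_X$ comes from
an arrangement $\B'$ in $\C^k$, and
\begin{equation}\label{eq:product}
  \Omega^p(\B)=\bigoplus_a\Omega^{p-a}(\B')\otimes_\C\Omega_X^a.
\end{equation}
A nonzero reflexive module in $k$ variables has depth at least $\min\{k,2\}$.
Therefore
\begin{equation}\label{eq:depth}
  \depth\Omega^p(\A_X)\ge\ell-k+\min\{k,2\}\qquad(X\in L_k).
\end{equation}

A form $\eta\in S_d$ is \emph{$\A$-nondegenerate} if its restriction to each flat
has no critical point other than the origin. The set of these forms is $U_d(\A)$.
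It is contained in $U_d(\A_X)$ for every flat $X$. The \emph{Solomon--Terao
complex} is $D^*(\A)$ with the differential
$(\partial\theta)(f_2,\dots,f_p):=\theta(\eta,f_2,\dots,f_p)$, which has degree
\[
  e:=d-1.
\]
Its homology $H_p(D^*(\A),\eta)$ is graded as a subquotient of $D^p(\A)$, and
$\ST(\A,\eta):=H_0(D^*(\A),\eta)$.

\begin{proposition}[{\cite{ST}, \cite[Proposition~2.8(1)]{AMMN}}]\label{prop:finite}
The set $U_d(\A)$ is nonempty. For $\eta\in U_d(\A)$, every $H_p(D^*(\A),\eta)$
has finite dimension over $\C$.
\end{proposition}

Write $\dd x:=\dd x_1\wedge\dots\wedge\dd x_\ell$. The map
$\theta\mapsto Q^{-1}\iota_\theta\,\dd x$ is an isomorphism
$D^p(\A)\to\Omega^{\ell-p}(\A)$ of degree $-n$, and it carries $\partial$ to
$\pm\,\dd\eta\wedge{}$. We always equip $\Omega^\bullet(\A)$ with the differential
$\dd\eta\wedge{}$. The inclusion $\Omega^\bullet(\B)\subseteq\Omega^\bullet(\A)$
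then corresponds to multiplication by $Q(\A)/Q(\B)$ on Solomon--Terao complexes.

\subsection{Graded duality}

For a finitely generated graded $S$-module $N$, local duality
\cite[Theorem~3.6.19]{BH} gives
\begin{equation}\label{eq:duality}
  \Ext^q_S(N,S)_i\cong\bigl(H^{\ell-q}_\m(N)_{-\ell-i}\bigr)^*,
\end{equation}
compatibly with multiplication by $S$.

Let $M=(M^0\to\dots\to M^\ell)$ be a complex of such modules whose differentials
have degree $e$. We put
\[
  \HH_m(M):=H^{\ell-m}(M)(-n),\qquad\text{so that}\qquad
  \HH_m(\Omega^\bullet(\A))=H_m(D^*(\A),\eta).
\]
Let $\widehat M$ be the complex with terms $M^p(pe)$. Its differentials have
degree zero, and we write $\Ext^m_S(\widehat M,S)$ for the $m$-th cohomology of
$R\Hom_S(\widehat M,S)$.

\begin{lemma}\label{lem:dual}
Let $m$ and $i$ be integers.
\begin{enumerate}
\item[(i)] If $\Ext_S^{m+p}(M^p,S)_{i-pe}=0$ for all $p$, then
$\Ext^m_S(\widehat M,S)_i=0$.
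\item[(ii)] If $M$ has finite-dimensional cohomology, then
\[
  \Ext^m_S(\widehat M,S)_i\cong\bigl(\HH_m(M)_{\tau-me-i}\bigr)^*,
\]
compatibly with multiplication by $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
The complex $\widehat M$ is an iterated extension of the complexes $M^p(pe)[-p]$,
which gives (i). For (ii), consider the spectral sequence
\[
  \Ext^a_S(H^b(\widehat M),S)\Longrightarrow\Ext_S^{a-b}(\widehat M,S).
\]
By \eqref{eq:duality}, only the terms with $a=\ell$ can be nonzero. Hence
$\Ext^m_S(\widehat M,S)_i$ is dual to
$H^{\ell-m}(\widehat M)_{-\ell-i}=H^{\ell-m}(M)_{(\ell-m)e-\ell-i}$. It remains to
note that $\tau=n+\ell e-\ell$.
\end{proof}

\section{Local cohomology of logarithmic forms}\label{sec:lc}

This section contains the results on $\Omega^p(\A)$ that do not involve $\eta$. We
begin by filtering this module according to the flats along which a form has
poles. From the quotients of the filtration we read off a bound for the degrees of
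local cohomology. We then compute the extremal degree for $p=1$.

For an integer $k$ and a flat $X$, define
\[
  W_k^p:=\sum_{\codim Y\le k}\Omega^p(\A_Y),\qquad
  N_X^p:=\Omega^p(\A_X)\Big/\sum_{Y<X}\Omega^p(\A_Y).
\]
Thus $W^p_{-1}=0$, $W_0^p=N_V^p=\Omega^p_V$, and $W_\ell^p=\Omega^p(\A)$. The
module $N_X^p$ depends only on $\A_X$.

\begin{lemma}\label{lem:filtration}
Let $k\ge0$.
\begin{enumerate}
\item[(i)] For $X\in L_k$, the module $N_X^p$ is zero or Cohen--Macaulay of
dimension $\ell-k$, with $I_X$ as its only associated prime.
\item[(ii)] The natural map $\bigoplus_{X\in L_k}N_X^p\to W_k^p/W_{k-1}^p$ is an
isomorphism.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Choose coordinates with $X=\{x_1=\dots=x_k=0\}$, and let $\A'$ be the
arrangement in $\C^k$ defined by $\A_X$. By \eqref{eq:product},
\[
  N_X^p=\bigoplus_aZ^{p-a}\otimes_\C\Omega_X^a,\qquad
  Z^q:=\Omega^q(\A')\Big/\sum_{Y\ne\{0\}}\Omega^q(\A'_Y),
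\]
where $Y$ runs over the flats of $\A'$. Let $\p$ be a prime of $\C[x_1,\dots,x_k]$
other than $(x_1,\dots,x_k)$. The hyperplanes whose equations lie in $\p$ form a
localization $\A'_Y$ with $Y\neq\{0\}$, so $Z^q_\p=0$ by \eqref{eq:local}. Hence
$Z^q$ has finite dimension. It follows that $N_X^p$ is free of finite rank over
$\C[x_{k+1},\dots,x_\ell]$ and is annihilated by a power of $I_X$, which proves
(i).

(ii) The map is surjective. By (i), each associated prime of its kernel has the
form $\p=I_X$ with $X\in L_k$, so we only need injectivity at these primes. Let
$Y\neq X$ be a flat of codimension at most $k$. Then $\A_Y\cap\A_X=\A_{Y'}$ for a
flat $Y'<X$, and $\Omega^p(\A_Y)_\p=\Omega^p(\A_{Y'})_\p$ by \eqref{eq:local}.
Therefore
\[
  (W_k^p)_\p=\Omega^p(\A_X)_\p,\qquad
  (W_{k-1}^p)_\p=\sum_{Y'<X}\Omega^p(\A_{Y'})_\p.
\]
Also $(N_Y^p)_\p=0$ for $Y\in L_k\setminus\{X\}$. So both sides localize to
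$(N_X^p)_\p$, and the localized map is the identity.
\end{proof}

\begin{proposition}\label{prop:bound}
Let $N$ be $\Omega^p(\A)$ or one of the modules $N_X^p$. For every $q$, the module
$H^q_\m(N)$ vanishes in degrees greater than $-\ell$. Equivalently,
$\Ext_S^q(N,S)$ vanishes in negative degrees for every $q$.
\end{proposition}

\begin{proof}
The two formulations agree by \eqref{eq:duality}, and the property is preserved by
extensions. By Lemma~\ref{lem:filtration}(ii), it is therefore enough to treat
$N_X^p$. We use induction on $k=\codim X$.

For $k=0$, the module is free with generators of degree zero, and the claim is
clear. Let $k\ge1$ and $G:=\sum_{Y<X}\Omega^p(\A_Y)$. By
Lemma~\ref{lem:filtration}(ii) for $\A_X$, the module $G$ is an iterated extension
of the $N_Y^p$ with $Y<X$, so it has the property. By
Lemma~\ref{lem:filtration}(i), we need only consider $q=\ell-k$. In the exact
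sequence
\[
  H^{\ell-k}_\m(\Omega^p(\A_X))\to H^{\ell-k}_\m(N_X^p)\to H_\m^{\ell-k+1}(G),
\]
the first term is zero by \eqref{eq:depth}. This completes the induction.
\end{proof}

For essential $\A$, the regularity bound \cite[Theorem~1.10]{Abe} says that
$H^q_\m(\Omega^p(\A))$ vanishes above degree $-p-q$. Proposition~\ref{prop:bound}
is stronger when $p+q<\ell$, and these are exactly the groups that obstruct
tameness.

\begin{proposition}\label{prop:BT}
For every $k\ge0$,
\[
  \bigl(E^k(\A)_0\bigr)^*\cong H^{\ell-k}_\m(\Omega^1(\A))_{-\ell}\cong\BT_k(\A).
\]
\end{proposition}

\begin{proof}
The first isomorphism is \eqref{eq:duality}. For $X\in L_k$ set
$C_X:=H^{\ell-k}_\m(N_X^1)_{-\ell}$, and let $C_k:=\bigoplus_{X\in L_k}C_X$. By
Lemma~\ref{lem:filtration}, the quotient $W^1_k/W^1_{k-1}$ has local cohomology
only in cohomological degree $\ell-k$. So the connecting maps make $C_\bullet$
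into a complex, and the spectral sequence of the filtration gives
\begin{equation}\label{eq:cellular}
  H_k(C_\bullet)\cong H^{\ell-k}_\m(\Omega^1(\A))_{-\ell}.
\end{equation}
The inclusion $\Omega^1(\A_X)\subseteq\Omega^1(\A)$ respects the filtrations. It
identifies the corresponding complex for $\A_X$ with the subcomplex
$\bigoplus_{Y\le X}C_Y$.

We check that $C_\bullet$ obeys the recursion of Definition~\ref{def:BT}. Since
$H^\ell_\m(S)_{-\ell}\cong\C$, we have $C_0\cong V^*$, with $\dd x_i$
corresponding to $x_i$. Let $H=\{x_1=0\}$ belong to $\A$. Then $\Omega^1(\A_H)$ is
free on $\dd x_1/x_1,\dd x_2,\dots,\dd x_\ell$. Thus $C_H$ maps isomorphically
onto the kernel of $C_0\to H^\ell_\m(\Omega^1(\A_H))_{-\ell}$. This kernel is
$\C x_1=R_H$, because $H^\ell_\m(S)_{-\ell+1}=0$.

Now let $X\in L_k$ with $k\ge2$. By \eqref{eq:depth} and by \eqref{eq:cellular}
for $\A_X$, the subcomplex $\bigoplus_{Y\le X}C_Y$ has no homology in degrees $k$
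and $k-1$. In other words, $C_X$ maps isomorphically onto the kernel of
\[
  \bigoplus_{Y\in L_{k-1},\ Y<X}C_Y\longrightarrow C_{k-2}.
\]
Induction on $k$ yields $C_\bullet\cong R_\bullet$.
\end{proof}

\section{Upper degrees of the Solomon--Terao algebra and complex}

Here we prove Theorems~\ref{thm:1} and~\ref{thm:2}. Both follow from one
computation of the dual of the Solomon--Terao complex in degrees below $2e$. We
then describe the upper part of the socle and show that the range of
Theorem~\ref{thm:1} cannot be enlarged.

\begin{proposition}\label{prop:two}
Let $i<2e$. There is an exact sequence
\begin{equation}\label{eq:four}
  0\to D^1(\A)_{i-e}\xrightarrow{\ \partial\ }S_i\to
  \bigl(\ST(\A,\eta)_{\tau-i}\bigr)^*\to E^1(\A)_{i-e}\to0,
\end{equation}
and for $m\ge1$ there is an isomorphism
\begin{equation}\label{eq:higher}
  \bigl(H_m(D^*(\A),\eta)_{\tau-me-i}\bigr)^*\cong E^{m+1}(\A)_{i-e}.
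\end{equation}
All maps are compatible with multiplication by $S$ within this range of degrees.
\end{proposition}

\begin{proof}
Let $K$ be the complex $\widehat M$ for $M=\Omega^\bullet(\A)$. Let $K^{\ge2}$ be
the subcomplex formed by the terms $K^p$ with $p\ge2$, and set
$\overline K:=K/K^{\ge2}$. For $p\ge2$ we have $i-pe<0$. Hence
Proposition~\ref{prop:bound} and Lemma~\ref{lem:dual}(i) give
$\Ext^m_S(K^{\ge2},S)_i=0$ for all $m$. By Proposition~\ref{prop:finite} and
Lemma~\ref{lem:dual}(ii), it follows that
\[
  \Ext^m_S(\overline K,S)_i\cong\Ext^m_S(K,S)_i
  \cong\bigl(H_m(D^*(\A),\eta)_{\tau-me-i}\bigr)^*
\]
for all $m$. In particular, this space is zero for $m=-1$.

The complex $\overline K$ is $S\to\Omega^1(\A)(e)$, with $1\mapsto\dd\eta$. Apply
$R\Hom_S(-,S)$ to the exact sequence
\[
  0\to\Omega^1(\A)(e)[-1]\to\overline K\to S\to0.
\]
We get the exact sequence
\[
  0\to\Ext_S^{-1}(\overline K,S)\to D^1(\A)(-e)\to S
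  \to\Ext^0_S(\overline K,S)\to E^1(\A)(-e)\to0,
\]
in which the map to $S$ is $\theta\mapsto\pm\theta(\eta)$. We also get
$\Ext^m_S(\overline K,S)\cong E^{m+1}(\A)(-e)$ for $m\ge1$. Taking the components
of degree $i$ proves both assertions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
The modules $D^1(\A)$ and $E^1(\A)$ vanish in negative degrees, the latter by
Proposition~\ref{prop:bound}. So \eqref{eq:four} with $i=0$ shows that
$\ST(\A,\eta)_\tau$ is one-dimensional, and that the image $\lambda$ of $1\in S_0$
is a nonzero functional on it. By $S$-linearity, the middle map of
\eqref{eq:four} sends $f\in S_i$ to the functional $g\mapsto\lambda(fg)$. The
cokernel of the first map is $\ST(\A,\eta)_i$. This gives the exact sequence of
the theorem, and counting dimensions in \eqref{eq:four} gives the formula.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
Take $m=p$ and $i=e+j$ in \eqref{eq:higher}. For every $j<e$, this shows that
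$H_p(D^*(\A),\eta)_{\tau_p-j}$ is dual to $E^{p+1}(\A)_j$. It is zero for $j<0$ by
Proposition~\ref{prop:bound}, and it is $\BT_{p+1}(\A)$ for $j=0$ by
Proposition~\ref{prop:BT}.

Let $G$ be the complete multipartite graph with $p+2$ parts of size two. Then
$\Delta(G)$ is the boundary of a cross-polytope, a sphere of dimension $p+1$. By
Lemma~\ref{lem:graphic}, $H_p(D^*(\A_G),\eta)_{\tau_p}\cong\C$ for every
$\eta\in U_d(\A_G)$.
\end{proof}

\begin{corollary}\label{cor:socle}
For $0<i<2e$, the socle of $\ST(\A,\eta)$ in degree $\tau-i$ is dual to
$(E^1(\A)/\m E^1(\A))_{i-e}$. In particular, there is no socle in degrees strictly
between $\tau-e$ and $\tau$, and the socle in degree $\tau-e$ is $\BT_1(\A)$.
Moreover,
\begin{equation}\label{eq:second}
  \dim\ST(\A,\eta)_{\tau-d+1}=\binom{\ell+d-2}{d-1}-\ell+n-\dim\Rel(\A).
\end{equation}
\end{corollary}

\begin{proof}
Let $J:=\bigoplus_i(\ST(\A,\eta)_{\tau-i})^*$. The socle in degree $\tau-i$ is
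dual to $(J/\m J)_i$. For $i>0$ this space is unchanged if we replace $J$ by
$J/S\lambda$, which agrees with $E^1(\A)(-e)$ in degrees below $2e$. The
statements on the socle now follow from Propositions~\ref{prop:bound}
and~\ref{prop:BT}. For \eqref{eq:second}, take $i=e$ in Theorem~\ref{thm:1}, and
use \eqref{eq:BT1} together with $\dim D^1(\A)_0=\ell-r$.
\end{proof}

\begin{remark}
The dimensions of the $d-1$ highest components depend only on $\ell$. The next
one, given by \eqref{eq:second}, is not even determined by the intersection
lattice. Indeed, Yuzvinsky found a formal and a nonformal arrangement in $\C^3$
with isomorphic lattices \cite[Example~2.2]{Yuz}.
\end{remark}

\begin{remark}\label{rem:range}
For every $d\geq2$, the exact sequence of Theorem~\ref{thm:1} can fail at $i=2e$.
Let $\B$ be the arrangement $xyz(x+y+z)=0$ in $\C^3$, let $S':=\C[x,y,z]$, and let
$\zeta\in U_d(\B)$. By \cite{RT}, there is a resolution
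$0\to S'\to S'(1)^4\to\Omega^1(\B)\to0$ whose first map is given by the four
linear forms. Thus $E^1(\B)=\C$, concentrated in degree zero.

Let $h(t)$ be the Hilbert series of $\ST(\B,\zeta)$. It has degree $3e+1$, and
$h_e=\dim S'_e$. Put $g(t):=t^{3e+1}h(1/t)-h(t)$. Theorem~\ref{thm:1} gives
$g\equiv t^e\pmod{t^{2e}}$. The antisymmetry of $g$ gives $g_{2e}=-g_{e+1}$, which
forces $g_{2e}=0$, both for $e=1$ and for $e\ge2$.

Now take $\A=\B\times\B$, and let $\eta$ be the sum of the two copies of $\zeta$.
Then $\ST(\A,\eta)=\ST(\B,\zeta)^{\otimes2}$. The coefficient of $t^{2e}$ in
$(h+g)^2-h^2$ is
\[
  \dim\ST(\A,\eta)_{\tau-2e}-\dim\ST(\A,\eta)_{2e}=2\dim S'_e+1.
\]
On the other hand, $\Omega^1(\A)$ is the direct sum of the extensions to $S$ of
the two copies of $\Omega^1(\B)$. Hence $\dim E^1(\A)_e=2\dim S'_e$.
\end{remark}

\section{A presentation by localizations}

We turn to Theorem~\ref{thm:3}. The modules $W_j^p$ and $N_X^p$ form complexes
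$W_j$ and $N_X$ under $\dd\eta\wedge{}$. We first compare $W_j$ with the whole
complex, in all homological degrees, and then identify $\HH_0(W_j)$ with the
colimit. The section ends with the case of quadratic forms.

\begin{lemma}\label{lem:NX}
For $X\in L_k$ and every $m$, the module $\HH_m(N_X)$ vanishes in degrees greater
than $\tau-ke$.
\end{lemma}

\begin{proof}
The complex $\Omega^\bullet(\A_X)$ has finite-dimensional cohomology by
Proposition~\ref{prop:finite}, and it is an iterated extension of the $N_Y$ with
$Y\le X$. By induction on $k$, the cohomology of $N_X$ is finite-dimensional too.

By Lemma~\ref{lem:filtration}(i) and Proposition~\ref{prop:bound}, the space
$\Ext^{m+p}_S(N_X^p,S)_{i-pe}$ is zero unless $p=k-m$ and $i\ge pe$. Both parts of
Lemma~\ref{lem:dual} now show that $\HH_m(N_X)_{\tau-me-i}=0$ for $i<(k-m)e$.
\end{proof}

\begin{proposition}\label{prop:compare}
For all $j,m\ge0$, the map
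\[
  \HH_m(W_j)_{\tau-k}\longrightarrow H_m(D^*(\A),\eta)_{\tau-k}
\]
is surjective for $k<(j+1)e$ and bijective for $k<je$.
\end{proposition}

\begin{proof}
The complex $M:=\Omega^\bullet(\A)/W_j$ is an iterated extension of the $N_X$ with
$\codim X\ge j+1$. By Lemma~\ref{lem:NX}, every $\HH_m(M)$ vanishes above degree
$\tau-(j+1)e$. The claim follows from the exact sequence
\[
  \HH_{m+1}(M)_{\tau-k-e}\to\HH_m(W_j)_{\tau-k}\to
  H_m(D^*(\A),\eta)_{\tau-k}\to\HH_m(M)_{\tau-k}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:3}]
Let $\widetilde W_j^p$ be the colimit of the modules $\Omega^p(\A_X)$ with
$\codim X\le j$. We show by induction that the surjection
$\widetilde W^p_j\to W^p_j$ is injective, the case $j=0$ being trivial. By the
definition of a colimit, the cokernel of $\widetilde W_{j-1}^p\to\widetilde W_j^p$
is $\bigoplus_{X\in L_j}N_X^p$. By Lemma~\ref{lem:filtration}(ii), this cokernel
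injects into $W^p_j/W^p_{j-1}$. So an element in the kernel of
$\widetilde W^p_j\to W^p_j$ comes from $\widetilde W^p_{j-1}\cong W^p_{j-1}$, and
is therefore zero.

The module $\HH_0(W_j)$ is a shift of the cokernel of $W_j^{\ell-1}\to W_j^\ell$,
and cokernels commute with colimits. Hence
\[
  \HH_0(W_j)_{\tau-k}
  =\varinjlim_{\codim X\le j}H^\ell(\Omega^\bullet(\A_X))_{\tau-k-n}
  =\varinjlim_{\codim X\le j}\ST(\A_X,\eta)_{\tau(X)-k}.
\]
The theorem is now the case $m=0$ of Proposition~\ref{prop:compare}.
\end{proof}

\begin{remark}\label{rem:colim}
Let $j\ge1$, $\ell=j+1$, and $Q=x_1\cdots x_\ell(x_1+\dots+x_\ell)$, so that
$\tau=\ell e+1$. A flat $X$ of codimension at most $j$ lies on at most $j$
hyperplanes, so $\deg Q/Q_X\ge2$. The map of Theorem~\ref{thm:3} therefore misses
the nonzero space $\ST(\A,\eta)_1$, for which $k=(j+1)e$.

Next consider $\omega:=\eta\,\dd x/Q$, which has degree $e-\ell$. The module
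$N^\ell_{\{0\}}$ has finite length, so it vanishes above degree $-\ell$ by
Proposition~\ref{prop:bound}. Hence $\omega\in W_j^\ell$. Its class in
$\HH_0(W_j)$ is nonzero, because $W_j^{\ell-1}$ vanishes in degree $-\ell$. Its
image $[\eta]\in\ST(\A,\eta)_d$ is zero, because the Euler derivation lies in
$D^1(\A)$. So injectivity fails for $k=\tau-d=je$.
\end{remark}

For $d=2$, the map $v\mapsto\partial_v\eta$ is an isomorphism $V\to V^*$. The rule
$\langle\alpha,\partial_v\eta\rangle:=\alpha(v)$ defines a symmetric bilinear form
on $V^*$. Since $\eta|_H$ is nondegenerate, $\langle\alpha_H,\alpha_H\rangle\ne0$
for $H\in\A$.

\begin{corollary}\label{cor:quadratic}
Let $\eta\in U_2(\A)$. The classes
$u_H:=[\langle\alpha_H,\alpha_H\rangle\,Q/\alpha_H]$ span $\ST(\A,\eta)_{n-1}$,
and $\sum_Hc_Hu_H=0$ if and only if $(c_H)\in\Rel(\A)$.
\end{corollary}

\begin{proof}
The classes span by Theorem~\ref{thm:3} with $j=k=1$. For $v\in H$, the derivation
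$(Q/\alpha_H)\partial_v$ lies in $D^1(\A)$. So $u_H$ is annihilated by the linear
forms orthogonal to $\alpha_H$, and therefore
$\beta u_H=\langle\beta,\alpha_H\rangle[Q]$ for every $\beta\in V^*$.

Suppose that $\sum_Hc_H\alpha_H=0$, with $(c_H)$ supported on $\A_X$ for some
$X\in L_2$. The identity above, applied to $\A_X$, shows that
$\sum_Hc_H\langle\alpha_H,\alpha_H\rangle Q_X/\alpha_H$ represents a socle element
of $\ST(\A_X,\eta)$ of degree $\tau(X)-1$. Since $\A_X$ is formal, this element is
zero by Corollary~\ref{cor:socle}. Multiplication by $Q/Q_X$ gives
$\sum_Hc_Hu_H=0$. We obtain a surjection $\C^\A/\Rel(\A)\to\ST(\A,\eta)_{n-1}$,
and the two dimensions agree by \eqref{eq:second}.
\end{proof}

\section{The top component and the socle}

It remains to prove Theorem~\ref{thm:4}. We relate $\ST(\A,\eta)$ to a ring that
does not involve $\eta$, namely the coordinate ring
\[
  \Lambda(\A):=S[\xi_1,\dots,\xi_\ell]\Big/
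  \Bigl(\sum_i\theta(x_i)\xi_i\ \Big|\ \theta\in D^1(\A)\Bigr)
\]
of Saito's logarithmic characteristic variety \cite{Saito}. This ring need not be
Cohen--Macaulay in general, so the main point is to lift the Gorenstein property
from $\ST(\A,\eta)$ to $\Lambda(\A)$.

Grade $\Lambda(\A)$ by $\deg\xi_i=e$. Put $t_i:=\xi_i-\partial_{x_i}\eta$ and
$P:=\C[t_1,\dots,t_\ell]$. Then $S[\xi_1,\dots,\xi_\ell]=S\otimes_\C P$, and
\[
  \Lambda(\A)/(t_1,\dots,t_\ell)=\ST(\A,\eta).
\]
Choose homogeneous elements $g_1,\dots,g_s\in\Lambda(\A)$ lifting a basis of
$\ST(\A,\eta)$, with $\deg g_s=\tau$. By Nakayama's lemma they minimally generate
$\Lambda(\A)$ as a $P$-module.

\begin{lemma}\label{lem:lift}
There is a $P$-linear map $\varphi\colon\Lambda(\A)\to P$ with $\varphi(g_s)=1$
and $\varphi(g_a)=0$ for $a<s$.
\end{lemma}

\begin{proof}
Let $\delta_i$ denote contraction with $\dd x_i$. These operators anticommute,
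they map $D^p(\A)$ to $D^{p-1}(\A)$, and
$\partial=\sum_i(\partial_{x_i}\eta)\delta_i$; compare \cite[Lemma~5.2]{CCZZ}. The
graded free $P$-modules $D^p(\A)(-pe)\otimes_\C P$ form a complex with
differential
\[
  \sum_i\xi_i\delta_i=\partial+\sum_it_i\delta_i.
\]
Its zeroth homology is $\Lambda(\A)$, and its reduction modulo
$(t_1,\dots,t_\ell)$ is the Solomon--Terao complex with shifted terms. The terms
with $p\le1$ are a free presentation of $\Lambda(\A)$ over $P$. Enlarging the term
with $p=2$ continues this presentation to a resolution. Hence
$\Tor_1^P(\Lambda(\A),\C)$ is a quotient of $H_1(D^*(\A),\eta)(-e)$, which
vanishes above degree $\tau-e$ by Theorem~\ref{thm:2}.

So the $P$-linear relations among $g_1,\dots,g_s$ are generated by homogeneous
relations of degree less than $\tau$. In such a relation the coefficient of $g_s$
is zero, and therefore $\varphi$ is well defined.
\end{proof}

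\begin{proposition}\label{prop:gor}
The algebra $\ST(\A,\eta)$ is Gorenstein if and only if $\Lambda(\A)$ is
Gorenstein.
\end{proposition}

\begin{proof}
The ring $\Lambda(\A)$ is finite over $P$ and surjects onto $S$. So it has
dimension $\ell$, and $t_1,\dots,t_\ell$ is a homogeneous system of parameters. If
$\Lambda(\A)$ is Gorenstein, this system is a regular sequence, and the quotient
$\ST(\A,\eta)$ is Gorenstein.

Conversely, let $\ST(\A,\eta)$ be Gorenstein. Its socle is then
$\ST(\A,\eta)_\tau$. The map $\varphi$ reduces modulo $(t_1,\dots,t_\ell)$ to a
functional $\overline\varphi$ on $\ST(\A,\eta)$ that is nonzero on the socle.
Hence the bilinear form $(f,g)\mapsto\overline\varphi(fg)$ is nondegenerate, and
the matrix $(\varphi(g_ag_b))$ over $P$ has nonzero determinant. A relation
$\sum_ac_ag_a=0$ with $c_a\in P$ gives $\sum_ac_a\varphi(g_ag_b)=0$ for all $b$,
so all $c_a$ vanish. Thus $\Lambda(\A)$ is free over $P$. Then
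$t_1,\dots,t_\ell$ is a regular sequence with Gorenstein quotient, and the graded
ring $\Lambda(\A)$ is Gorenstein.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:4}]
As an ungraded ring, $\Lambda(\A)$ depends on neither $d$ nor $\eta$. So
Proposition~\ref{prop:gor} gives the first assertion for $\A$ itself.

Let $X$ be a flat, and choose $v\in X$ with $(Q/Q_X)(v)\ne0$. The modules
$D^1(\A)$ and $D^1(\A_X)$ agree after inverting $Q/Q_X$. Hence $\Lambda(\A)$ and
$\Lambda(\A_X)$ have the same local ring at the point $(x,\xi)=(v,0)$. Translation
by $v$ preserves $D^1(\A_X)$, so this ring is isomorphic to the local ring of
$\Lambda(\A_X)$ at the origin. A positively graded ring is Gorenstein if this
local ring is \cite[Section~3.6]{BH}. Therefore $\Lambda(\A_X)$ is Gorenstein, and
Proposition~\ref{prop:gor} applies to $\A_X$.

Given $j\ge0$, choose $d>j+1$ and $\eta\in U_d(\A)$. Since $\ST(\A,\eta)$ is
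Gorenstein, Theorem~\ref{thm:1} with $i=d-1+j$ gives $E^1(\A)_j=0$. Thus
$E^1(\A)=0$. The same argument gives $E^1(\A_X)=0$, so $\A_X$ is formal by
Proposition~\ref{prop:BT}.

Finally, let $\A=\A_G$. If $\A$ is free, then $\ST(\A,\eta)$ is a complete
intersection \cite[Theorem~1.10]{AMMN}, and hence Gorenstein. If $\A$ is not free,
then $G$ is not chordal, by Stanley's theorem that chordal graphs give free
arrangements (see \cite{ER}). The edges of an induced cycle of length at least
four form a localization $\A_X$. Its clique complex is a circle together with
isolated vertices, so $\A_X$ is not formal by Lemma~\ref{lem:graphic}. Hence
$\ST(\A,\eta)$ is not Gorenstein.
\end{proof}

\begin{remark}\label{rem:open}
We have not proved that a Gorenstein Solomon--Terao algebra forces freeness for an
arbitrary arrangement. By Theorem~\ref{thm:4}, a counterexample with the fewest
hyperplanes would satisfy $E^1(\A)=0$, and all its proper localizations would be
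free. It would also be a counterexample for every $d\ge2$ and every
$\eta\in U_d(\A)$.
\end{remark}

\end{document}
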